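\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\s{\sigma}
\def\o{\omega}
\def\brF{\breve F}
\def\brK{\breve{\mathcal K}}
\def\CO{\mathcal O}
\def\CA{\mathcal A}
\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BF{\mathbb F}
\def\BS{\mathbb S}
\def\kk{\mathbf k}
\def\aa{\mathbf a}
\def\tW{\tilde W}
\def\sF{\mathsf F}
\def\sV{\mathsf V}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

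\title[Hodge--Newton theory in positive depth]{Hodge--Newton theory in positive depth and isogeny cutoffs at parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reduction of Shimura varieties; Newton stratification; isogeny cutoff; Moy--Prasad filtration; Chevalley--Warning theorem}

\begin{abstract}
We study how deep a truncation is needed to read off the isogeny class of a point in the reduction of a Shimura variety with parahoric level structure. G\"ortz, He and Nie showed that the first truncation suffices exactly when the coweight $\mu$ is minute, whatever the parahoric.

We first prove, for every reductive group over a local field, that on a Moy--Prasad coset of depth $s$ each break point of the generic Newton polygon at distance less than $s$ from the Hodge polygon lies on all Newton polygons of the coset. The proof rests on Warning's theorem on polynomial equations over finite fields.

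Second, we deduce an explicit level of truncation that defines any given closed Newton stratum, at all parahoric levels. At Iwahori level it is optimal for all groups without a ramified odd unitary factor, quasi-split or not. Finally, we show that for these groups the optimal level varies by at most one with the parahoric, and that it does vary for Siegel modular varieties of odd genus $g\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A point in the special fiber of a Shimura variety has a $p$-divisible group with additional structure. Its isogeny class defines the Newton stratification. Its truncations are finite objects and are easier to handle. It is a basic problem to decide what the truncations know about the isogeny class.

At parahoric level, the first truncation defines the EKOR strata of He and Rapoport \cite{HR}. G\"ortz, He and Nie \cite{GHN} proved that these refine the Newton strata if and only if
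\begin{equation}\label{eq:minute}
\<\mu,\o_\CO\>+\{\<\s(0),\o_\CO\>\}\le 1
\end{equation}
for every Frobenius orbit $\CO$ of simple roots. These are the fully Hodge--Newton decomposable cases, in which the basic locus is a union of Deligne--Lusztig varieties. They form a short list. The parahoric does not appear in \eqref{eq:minute}, and the authors point out that they know no a priori reason for this.

Two questions arise. What happens outside this list? And is the independence of the parahoric a general principle?

For $GL_h$ with hyperspecial level structure, the first question is Traverso's isogeny conjecture, proved by Nicole and Vasiu \cite{NV}: the isogeny class of a $p$-divisible group $X$ of height $h$ and dimension $d$, $0<d<h$, is determined by $X[p^n]$ for $n=\lceil d(h-d)/h\rceil$. See Lau, Nicole and Vasiu \cite{LNV} for refinements. For general groups, some finite level suffices by work of Vasiu \cite{Va}, Hartl and Viehmann \cite{HV} and He \cite{He-CDM}. Explicit bounds for reductive models are given by Viehmann and Wedhorn \cite[Remark 6.36]{VW}. The size of the numbers $\<\mu,\o_\CO\>$ was proposed as a measure of complexity beyond the minute case by Schremmer and Viehmann \cite{SV}.

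In this paper we answer both questions, allowing arbitrary parahorics and groups that are ramified or not quasi-split.

Let $G$ be a connected reductive group over a non-archimedean local field $F$, which we take to be adjoint and $F$-simple. Let $\brF$ be the completion of the maximal unramified extension, with Frobenius $\s$. We think of a Newton point $\nu$ as a polygon with ordinates $\<\nu,\o_\CO\>$. It has a \emph{break} at $\CO$ if the simple roots in $\CO$ do not vanish on it. The integer $e_\CO$ below is a ramification index, equal to $1$ if $G$ splits over $\brF$. See Section~\ref{sec:prelim} for the notation.

\subsection{Hodge--Newton theory in positive depth}
Katz's Hodge--Newton decomposition \cite{Katz} concerns break points that lie on the Hodge polygon. Such break points are visible in the first truncation. Our first result treats break points at any distance from the Hodge polygon.

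\begin{theoremA}[Theorem~\ref{thm:HN}]\label{A}
Let $x$ be a point of the standard apartment, $s>0$ and $g\in G(\brF)$. Let $\lambda=\inv(x,g\s(x))$ and let $\nu$ be the generic Newton point of the Moy--Prasad coset $G_{x,s}\,g$. If $\nu$ has a break at $\CO$ and
\[
\<\lambda-\nu,\o_\CO\><e_\CO\, s,
\]
then $\<\nu_{g'},\o_\CO\>=\<\nu,\o_\CO\>$ for every $g'\in G_{x,s}\,g$.
\end{theoremA}

For ordinary conjugation in place of $\s$-conjugation this would be easy, because break points are then read off from traces in fundamental representations; compare Kottwitz \cite{Ko}. A semilinear operator has no trace. We use the trace of its $m$-th power at points over $\BF_{q^m}$, in a one-parameter family. Its leading term is a polynomial over $\BF_q$ in $m$ variables, and the hypothesis bounds its degree by $(1-\varepsilon)m$. By Warning's theorem, one zero then forces unboundedly many zeros as $m$ grows. But the Newton polygon can jump at only finitely many points of a line.

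\subsection{Isogeny cutoffs}
Let $\{\mu\}$ be a conjugacy class of cocharacters and $\brK$ a $\s$-stable standard parahoric subgroup, of type $K$. It has a filtration $\brK\supset\brK_1\supset\brK_2\supset\cdots$, where $\brK_1$ is the pro-unipotent radical. In the hyperspecial case $\brK_n$ is the $n$-th congruence subgroup. The \emph{strata of level $n$} in
\[
Z_K=\brK\Adm(\{\mu\})\brK
\]
are the sets $\brK\cdot_\s(\brK_n g\brK_n)$. The \emph{isogeny cutoff} $n_K$ is the least $n\ge1$ such that each of them lies in one $\s$-conjugacy class.

\begin{theoremA}[Theorem~\ref{thm:main}]\label{B}
Let $n\ge1$, and consider the following conditions.
\begin{enumerate}
\item Whenever $[b]\in B(G,\{\mu\})$ has a break at $\CO$, we have $\<\mu-\nu_b,\o_\CO\>\le (n-1)e_\CO$.
\item For all $\CO$, we have $\<\mu,\o_\CO\>+\{\<\s(0),\o_\CO\>\}\le 1+(n-1)e_\CO$.
\item For every $K$, we have $n_K\le n$.
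\item At Iwahori level, the basic locus is a union of strata of level $n$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If the relative root system of $G_{\brF}$ is reduced, all four conditions are equivalent.
\end{theoremA}

The last hypothesis excludes only the ramified unitary groups in an odd number of variables, and their restrictions of scalars. For $n=1$, condition (2) is \eqref{eq:minute}. For $PGL_h$ and minuscule $\mu$, we obtain a new proof of the theorem of Nicole and Vasiu. Theorem~\ref{thm:strata} is a finer statement, for each closed Newton stratum and every real depth. The proofs of these theorems involve no case-by-case analysis.

\subsection{Dependence on the parahoric}
Let $n(G,\mu)$ be the least $n$ satisfying condition (2).

\begin{theoremA}[Theorems~\ref{thm:K} and~\ref{thm:siegel}]\label{C}
Assume that the relative root system of $G_{\brF}$ is reduced.
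\begin{enumerate}
\item For all $K$ we have $n(G,\mu)-1\le n_K\le n(G,\mu)$.
\item If $G$ is unramified with simply laced Dynkin diagram, or is an inner form of $PGL_h$, then $n_K=n(G,\mu)$ for all $K$.
\item Let $G=PGSp_{2g}$ with its minuscule coweight. If $g\le3$, or if $\brK$ is contained in a hyperspecial subgroup, then $n_K=\lceil g/2\rceil$. Otherwise $n_K=\lfloor g/2\rfloor$.
\end{enumerate}
\end{theoremA}

So the independence of the parahoric found in \cite{GHN} persists at all levels for many groups, but it is not a general principle. In genus $5$, the second truncation determines the isogeny class at paramodular level, and it does not at hyperspecial level.

Two points are left open. For the remaining groups, we do not decide between the two values in (1) for every $K$. For ramified odd unitary groups we prove only the upper bounds.

\subsection{Leitfaden}
Theorem~\ref{A} is proved in Section~\ref{sec:HN}. It gives the upper bounds in Theorem~\ref{B} at once. The lower bounds, in Section~\ref{sec:first}, come from perturbing an element of Coxeter type by one root subgroup. Section~\ref{sec:second} proves Theorem~\ref{C}. Section~\ref{sec:shimura} translates the results to Shimura varieties.

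\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The group-theoretic set-up}
We follow the conventions of \cite[\S2]{GHN}. Let $\BF_q$ be the residue field of $F$, let $\varpi$ be a uniformizer and let $\kk=\overline\BF_q$. The valuation $v$ is normalized by $v(\varpi)=1$ on every extension of $F$. We write $[t]\in\brF$ for the Teichm\"uller lift of $t\in\kk$.

Until Section~\ref{sec:shimura}, $G$ is adjoint and $F$-simple. Let $S$ be a maximal $\brF$-split torus defined over $F$ that contains a maximal $F$-split torus. Let $T$ be its centralizer and $N_T$ its normalizer. We have the finite Weyl group $W_0$, the affine Weyl group $W_a$ and the Iwahori--Weyl group $\tW$.

Let $\CA$ be the apartment of $S$, and $\aa$ a $\s$-stable alcove. A special vertex of $\aa$, fixed by the Frobenius of the quasi-split inner form, identifies $\CA$ with $V=X_*(T)_{\Gamma_0}\otimes\BR$. Here $\Gamma_0$ is the inertia group, and we identify $V$ with $X_*(S)\otimes\BR$ by averaging. An element $t\in T(\brF)$ acts as the translation by the vector $\lambda$ with $\<\lambda,\chi\>=v(\chi(t))$ for all characters $\chi$.

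Let $\Sigma$ be the reduced root system whose affine Weyl group is $W_a$. Its simple roots, fundamental weights and fundamental coweights are denoted by $\alpha_i,\o_i,\o_i^\vee$, for $i\in\BS_0$. The \emph{affine roots of $\Sigma$} are the functions $\beta+k$ with $\beta\in\Sigma$ and $k\in\BZ$.

The Frobenius $\s$ acts on $V$ by an affine map. Its linear part lies in $W_0\s_0$, where $\s_0$ preserves the dominant chamber. We fix an inner product on $V$ invariant under $W_0$ and $\s_0$. The letter $\CO$ denotes a $\s_0$-orbit in $\BS_0$, and $\o_\CO=\sum_{i\in\CO}\o_i$.

Each $i\in\BS_0$ is a $\Gamma_0$-orbit of absolute simple roots. Its cardinality depends only on the orbit $\CO$ of $i$, and is denoted by $e_\CO$. The simple coroots of $\Sigma$ are the images of the absolute simple coroots. So an absolute fundamental weight above $i$ restricts to $\o_i/e_\CO$ on $V$. If the relative root system of $G_{\brF}$ is reduced, an absolute simple root above $i$ restricts to $\alpha_i/e_\CO$.

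For $x,y\in\CA$, let $\inv(x,y)$ be the dominant $W_0$-conjugate of $y-x$. This extends to a $G(\brF)$-invariant function on pairs of points in the building.

\subsection{Newton points and break points}
Every $g\in G(\brF)$ is $\s$-conjugate to a representative $\dot w$ of some $w\in\tW$. Some power $(w\s)^m$ is the translation by a vector $m\nu$, and the Newton point $\nu_g$ is the dominant conjugate of $\nu$. It is $\s_0$-invariant.

For dominant $\s_0$-invariant vectors, $\nu\le\nu'$ means that $\<\nu,\o_\CO\>\le\<\nu',\o_\CO\>$ for all $\CO$. As is well known,
\begin{equation}\label{eq:breaks}
\text{it suffices to check this at the breaks of $\nu$.}
\end{equation}
Indeed, for $J\subseteq\BS_0$, each fundamental weight is a non-negative combination of the $\alpha_j$ with $j\in J$ and the $\o_j$ with $j\notin J$.

For $c>0$, let $\nu_{\CO,c}$ be the multiple of $\sum_{i\in\CO}\o_i^\vee$ with $\<\nu_{\CO,c},\o_\CO\>=c$. Its only break is $\CO$. We also write $\mu$ for the image in $V$ of the dominant element of $\{\mu\}$.

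\begin{definition}
A \emph{break point for $\mu$} is a pair $(\CO,c)$ with
\[
c\in\<\mu+\s(0),\o_\CO\>+\BZ,\qquad 0<c\le\<\mu,\o_\CO\>.
\]
Its \emph{gap} is $\gap(\CO,c)=(\<\mu,\o_\CO\>-c)/e_\CO$.
\end{definition}

He and Nie \cite{HN} showed that a dominant $\s_0$-invariant $\nu$ is the Newton point of a class in $B(G,\{\mu\})$ if and only if $(\CO,\<\nu,\o_\CO\>)$ is a break point for $\mu$ at every break $\CO$ of $\nu$. See also \cite[\S2.2]{GHN}.

\subsection{Truncations}
For $x\in\CA$, let $G_x$ be the parahoric subgroup of $G(\brF)$, and let $G_{x,s}$ and $G_{x,s+}$ be its Moy--Prasad subgroups \cite{MP}. They are normal in $G_x$. For $s>0$, the group $G_{x,s}$ is generated by the affine root subgroups of depth at least $s$ at $x$, together with
\[
T_s=\{t\in T(\brF);\ v(\alpha(t)-1)\ge s\text{ for all absolute roots }\alpha\}.
\]
For each $r\ge0$ we have $G_{x,r+}=G_{x,s}$ for some $s>r$.

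Now let $x\in\bar\aa$ be fixed by $\s$, and write $\brK=G_x$. We put
\[
\brK_n=G_{x,(n-1)+}\qquad(n\ge1).
\]
The affine functions indexing the root subgroups are permuted by adding integers. So $\brK_n$ depends only on $\brK$. For the same reason, if $\brK'\subseteq\brK$ then
\begin{equation}\label{eq:incl}
\brK_n\subseteq\brK'_n\qquad\text{and}\qquad\brK'_{n+1}\subseteq\brK_n .
\end{equation}

Let $\Adm(\{\mu\})$ be the set of elements of $\tW$ that lie below some $W_0$-conjugate of $t^\mu$ in the Bruhat order. Write $Z_x=Z_K=\brK\Adm(\{\mu\})\brK$. The Iwahori case is $K=\emptyset$. We use three known facts.
\begin{itemize}
\item[(Z1)] For $g\in Z_x$ we have $\<\inv(x,gx),\o_\CO\>\le\<\mu,\o_\CO\>$ for all $\CO$. This holds because admissible elements are permissible \cite{KR}.
\item[(Z2)] The classes meeting $Z_x$ are those in $B(G,\{\mu\})$; see \cite{He-KR}.
\item[(Z3)] Every element of $Z_K$ is $\s$-conjugate under $\brK$ to an element of $Z_\emptyset$; see \cite{He-KR} and \cite[\S2.4]{GHN}.
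\end{itemize}

On $Z_K$, the Newton point determines the $\s$-conjugacy class. Thus $n_K\le n$ if and only if the Newton point is constant on $\brK_ng$ for every $g\in Z_K$. By \eqref{eq:incl} and (Z3),
\begin{equation}\label{eq:mono}
n_K\le n_{K'}\le n_K+1\qquad\text{for }K'\subseteq K .
\end{equation}
The strata of level one are the EKOR strata \cite[\S6]{HR}.

\section{Main results}\label{sec:main}

\subsection{}
We will see in Section~\ref{ss:proofHN} that the Newton points occurring in a coset $G_{x,s}\,g$ have a greatest element. We call it the \emph{generic Newton point} of the coset. In the following theorem, $x$ need not be fixed by $\s$.

\begin{theorem}\label{thm:HN}
Let $x\in\CA$, $s>0$ and $g\in G(\brF)$. Let $\nu$ be the generic Newton point of $G_{x,s}\,g$, and let $\CO$ be a break of $\nu$ with
\[
\<\inv(x,g\s(x))-\nu,\o_\CO\><e_\CO\,s .
\]
Then $\<\nu_{g'},\o_\CO\>=\<\nu,\o_\CO\>$ for all $g'\in G_{x,s}\,g$.
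\end{theorem}

\subsection{}
For $[b]\in B(G,\{\mu\})$, let $Z_{x,\le b}=\{g\in Z_x;\ \nu_g\le\nu_b\}$ be the closed Newton stratum. Let $r(b)$ be the largest gap of a break point $(\CO,c)$ for $\mu$ with $c>\<\nu_b,\o_\CO\>$. If there is no such break point, put $r(b)=0$.

\begin{theorem}\label{thm:strata}
Let $[b]\in B(G,\{\mu\})$ and let $r\ge0$ be real.
\begin{enumerate}
\item If $r\ge r(b)$, then $G_{x,r+}\,Z_{x,\le b}=Z_{x,\le b}$ for every $\s$-fixed $x\in\bar\aa$.
\item Suppose that the relative root system of $G_{\brF}$ is reduced, and $r<r(b)$. Then there are a $\s$-fixed $x\in\bar\aa$, a basic $g\in Z_x$ and $h\in G_{x,r+}$ with $hg\notin Z_{x,\le b}$. If $r$ is an integer, one can take $x\in\aa$.
\end{enumerate}
\end{theorem}

\subsection{}
Writing $\{\ \}$ for the fractional part, we put
\[
n(G,\mu)=1+\max\Big(0,\ \max_\CO\Big\lceil\frac{\<\mu,\o_\CO\>+\{\<\s(0),\o_\CO\>\}-1}{e_\CO}\Big\rceil\Big).
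\]

\begin{theorem}\label{thm:main}
Let $[b_0]\in B(G,\{\mu\})$ be the basic class, and $n\ge1$.
\begin{enumerate}
\item We have $r(b_0)\le n-1$ if and only if $n\ge n(G,\mu)$.
\item We have $n_K\le n(G,\mu)$ for all $K$.
\item If the relative root system of $G_{\brF}$ is reduced and $n<n(G,\mu)$, then $Z_\emptyset\cap[b_0]$ is not a union of strata of level $n$. In particular $n_\emptyset=n(G,\mu)$ for such groups.
\end{enumerate}
\end{theorem}

\section{Hodge--Newton theory in positive depth}\label{sec:HN}

\subsection{A constancy criterion}
We begin with a statement in semilinear algebra. Let $F'/F$ be a finite extension with residue field $\BF_{q^d}$. Let $L$ be the completion of its maximal unramified extension, with Frobenius $\tau$. Thus $\tau[t]=[t]^{q^d}$.

Let $M$ be a finite-dimensional $L$-vector space. By a \emph{norm} on $M$ we mean a function
\[
v\Big(\sum z_jm_j\Big)=\min_j\big(v(z_j)+c_j\big)
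\]
for a basis $(m_j)$ and real numbers $c_j$. For a linear or semilinear operator $A$, put $v(A)=\inf_{m\ne0}(v(Am)-v(m))$. Slopes are measured with $v$.

Let $S_q(e)$ be the sum of the digits of an integer $e\ge0$ in base $q$. This function is subadditive, and $S_q(qe)=S_q(e)$.

\begin{proposition}\label{prop:CW}
For $t\in\kk$, let $\phi_t=\sum_{e\ge0}[t]^e\phi^{(e)}$ be a finite sum of $\tau$-linear operators on $M$. Assume that the $\phi_t$ are bijective, with determinants of the same valuation. Assume that for some $a\in\BR$ and $s>0$,
\[
v(\phi^{(e)})\ge a+s\,S_q(e)\qquad\text{for all }e .
\]
Suppose that, for all but finitely many $t$, the smallest slope of $\phi_t$ has multiplicity one and equals $\rho$. If $\rho<a+s$, then the smallest slope of $\phi_0$ is $\rho$.
\end{proposition}

\begin{proof}
We use Grothendieck's specialization theorem; see \cite[2.3.1]{Katz}, \cite[3.6]{RR}, and \cite[\S7]{HV} in equal characteristic. It says that almost all $\phi_t$ have the Newton polygon of the geometric generic fiber, and that all slopes of all $\phi_t$ are at least $\rho$. Suppose that the smallest slope of $\phi_0$ is greater than $\rho$.

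In the basis $(m_j)$, write $\phi_t=A(t)\tau$ with $A(t)=\sum_eA_e[t]^e$. Here $\tau$ acts on the coordinates, and is an isometry. Over an algebraically closed field, a small enough change of the matrix does not change an isocrystal. We apply this to $\phi_0$ and to the geometric generic fiber. It allows us to assume that the entries of the $A_e$ lie in an unramified extension of $F'$ of finite degree $m_0$.

Let $m$ be a multiple of $m_0$ and put $Q=q^{dm}$. For $t\in\BF_Q$, set
\[
B(t)=A(t)\,\tau(A(t))\cdots\tau^{m-1}(A(t)),\qquad f(t)=\tr B(t).
\]
Since $\tau(B(t))$ is conjugate to $B(t)$, we have $f(t)\in F'$. The valuations of the eigenvalues of $B(t)$ are $m$ times the slopes of $\phi_t$. Hence:
\begin{itemize}
\item[(a)] $v(f(t))\ge m\rho$ for all $t\in\BF_Q$, with strict inequality at $t=0$;
\item[(b)] strict inequality holds for at most $C$ values of $t$, where $C$ does not depend on $m$.
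\end{itemize}

Expanding the product gives $f(t)=\sum_ez_e[t]^e$ with
\begin{equation}\label{eq:coef}
v(z_e)\ge ma+s\,S_q(e).
\end{equation}
An exponent $e=e_1Q+e_0$ with $e_1\ge1$ and $0\le e_0<Q$ can be replaced by $e_1+e_0$. This does not change the function $[t]^e$ on $\BF_Q$, and does not increase the digit sum. So we may assume that $0\le e<Q$, and \eqref{eq:coef} still holds. The Vandermonde matrix $([t]^e)_{t\in\BF_Q,\,0\le e<Q}$ is invertible over the integers of $L$. By (a), we get $v(z_e)\ge m\rho$ for all $e$.

Take $m$ so large that $Q>C$. By (b), there is $\pi\in F'$ with $v(\pi)=m\rho$. Let $\bar f\colon\BF_Q\to\BF_{q^d}$ be the reduction of $f/\pi$. By \eqref{eq:coef}, it is a linear combination of monomials $t^e$ with
\[
S_q(e)\le D:=m(\rho-a)/s .
\]
The maps $t\mapsto t^{q^j}$ are $\BF_q$-linear. So in $\BF_q$-coordinates on $\BF_Q$, the function $t^e$ is a polynomial of degree at most $S_q(e)$. Therefore $\bar f=0$ is a system of $d$ polynomial equations over $\BF_q$, each of degree at most $D$, in $dm$ variables. It has the solution $t=0$.

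Warning's second theorem \cite{Wa} states that a solvable system in $N$ variables over $\BF_q$, whose degrees add up to at most $D'$, has at least $q^{N-D'}$ solutions. Hence $\bar f$ has at least
\[
q^{dm(1-(\rho-a)/s)}
\]
zeros. Since $\rho-a<s$, this contradicts (b) for large $m$.
\end{proof}

The use of digit sums as degrees is familiar from the Chevalley--Warning theory; see Moreno and Moreno \cite{MM}.

\subsection{Norms on fundamental representations}\label{ss:norms}
Fix an orbit $\CO$, an element $i\in\CO$ and an absolute fundamental weight $\tilde\o$ above $i$. Put $d=|\CO|$.

Since $G$ is adjoint, we can write $\s=\mathrm{Ad}(n_0)\circ\s^*$, where $n_0\in N_T(\brF)$ and $\s^*$ is the Frobenius of the quasi-split inner form. Theorem~\ref{thm:HN} depends only on the automorphism $g\s=gn_0\s^*$. So in the rest of this section we assume that $G$ is quasi-split, with a pinning over $F$.

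Let $L/\brF$ be the splitting field of $G_{\brF}$. There is a lift $\tau$ of $\s^d$ to $L$ that fixes $\tilde\o$. Its fixed field is a field $F'$ as in the previous subsection.

Let $M_\BZ$ be the dual of the Weyl module of highest weight $\tilde\o$, for the simply connected Chevalley group. Put $M=M_\BZ\otimes L=\bigoplus_\chi M_\chi$. The lowest weight $-\tilde\o$ has multiplicity one. Every other weight exceeds it by a sum of simple roots that includes the one corresponding to $\tilde\o$. The weights, counted with multiplicity, add up to zero.

The group $G(L)$ acts projectively on $M$. For a lift $\tilde g\in GL(M)$ of $g$, put
\[
\delta(\tilde g)=v(\det\tilde g)/\dim M .
\]
The pinned automorphism attached to $\tau$ fixes $\tilde\o$, so it acts on $M_\BZ$. Combined with the action on $L$, it gives a $\tau$-linear automorphism of $M$, again denoted by $\tau$. This is compatible with the action of $\tau$ on $G(L)$.

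Let $o\in\CA$ be the point defined by the pinning \cite[4.2]{BT2}. For $x\in\CA$, define a norm on $M$ by
\[
v_x\Big(\sum m_\chi\Big)=\min_\chi\big(v(m_\chi)-\<x-o,\chi\>\big),
\]
where $v(m_\chi)$ is taken with respect to $M_\BZ$. Then $v_{\s^d(x)}(\tau m)=v_x(m)$.

An absolute root element acts as $u_\alpha(z)=\sum_{l\ge0}z^lX_\alpha^{(l)}$. The operator $X_\alpha^{(l)}$ preserves $M_\BZ$ and raises weights by $l\alpha$. Hence
\begin{equation}\label{eq:root}
v_x\big(z^lX_\alpha^{(l)}\big)\ge l\,\big(v(z)-\<x-o,\alpha\>\big).
\end{equation}
The number $v(z)-\<x-o,\alpha\>$ is the depth of $u_\alpha(z)$ at $x$.

For $g\in G(\brF)$, choose lifts $\tilde g_j$ of $\s^j(g)$ for $0\le j<d$, and put
\[
\phi_g=\tilde g_0\tilde g_1\cdots\tilde g_{d-1}\,\tau,\qquad\delta=\sum_j\delta(\tilde g_j).
\]

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item For $x,y\in\CA$, $g\in G(\brF)$ and $m\in M$,
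\[
v_x(\tilde gm)\ge v_y(m)+\delta(\tilde g)-\<\inv(x,gy),\o_i\>/e_\CO .
\]
\item We have $v_x(\phi_g)\ge\delta-\<\inv(x,g\s(x)),\o_\CO\>/e_\CO$.
\item The smallest slope of $\phi_g$ is $\delta-\<\nu_g,\o_\CO\>/e_\CO$. It has multiplicity one if $\nu_g$ has a break at $\CO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:root}, elements of $G_x$ have lifts that are isometries of $v_x$. Since $G(\brF)=G_xN_T(\brF)G_y$, we may assume that $g\in N_T(\brF)$. Then $v_{gy}(\tilde gm)=v_y(m)+\delta(\tilde g)$. On the other hand,
\[
v_x-v_{gy}\ge\min_\chi\<gy-x,\chi\>=-\<\inv(x,gy),\tilde\o\>.
\]

(2) Let $\lambda=\inv(x,g\s(x))$. Apply (1) to $\s^j(g)$ and the points $\s^j(x)$, $\s^{j+1}(x)$. The relative position that occurs is $\s_0^j(\lambda)$. Now sum over $j$.

(3) A $\s$-conjugation of $g$ changes $\phi_g$ by a conjugation and a scalar. So we may assume that $g=\dot w$. Then a suitable power of $\phi_g$ is diagonal on the weight spaces. It shows that the slopes are the numbers $\delta+d\<\nu_g,\chi\>$. The claim follows from the description of the weights and from $d\<\nu_g,\o_i\>=\<\nu_g,\o_\CO\>$.
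\end{proof}

Parts (2) and (3) give Mazur's inequality
\begin{equation}\label{eq:mazur}
\<\nu_g,\o_\CO\>\le\<\inv(x,g\s(x)),\o_\CO\>\qquad(x\in\CA).
\end{equation}

\subsection{Lines in Moy--Prasad subgroups}

\begin{lemma}\label{lem:line}
Let $h\in G_{x,s}$ with $s>0$. There is a map $t\mapsto h(t)$ from $\kk$ to $G_{x,s}$, with $h(0)=1$ and $h(1)=h$, that has the following property. For each $\CO$ and each $j\ge0$, the element $\s^j(h(t))$ lifts to an isometry of $(M,v_{\s^j(x)})$ that is a finite sum
\[
\sum_{l\ge0}H_{j,l}\,[t]^{lq^j}\qquad\text{with}\quad v_{\s^j(x)}(H_{j,l})\ge ls .
\]
\end{lemma}

\begin{proof}
The assertion is stable under products, so we may assume that $h$ is one of the generators of $G_{x,s}$. We use the parametrizations of \cite[4.1, 4.2]{BT2}.

Suppose that $h$ lies in the root group of a relative root $a$ such that $2a$ is not a root. Then $h$ is a product of commuting absolute root elements of depth at least $s$, with Galois conjugate parameters. We multiply all parameters by $[t]$.

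Suppose that $2a$ is a root. Then $h=u_a(z,z')$ with $z\bar z=z'+\bar z'$, and its depth is $\frac12v(z')-\<x-o,a\>$. It is a product of Galois conjugates of
\[
u_\alpha(z)\,u_{\alpha+\bar\alpha}(-z')\,u_{\bar\alpha}(\bar z).
\]
Since $v(z)\ge\frac12v(z')$, the three factors have depths at least $s$, $2s$ and $s$. We put $h(t)=u_a(z[t],z'[t]^2)$.

In both cases the estimate for $j=0$ follows from \eqref{eq:root}.

Finally, let $h\in T_s$. The absolute simple roots form a Galois-stable basis of $X^*(T)$. So we may define $h(t)$ by $\alpha(h(t))=1+[t](\alpha(h)-1)$ for all simple $\alpha$. It has a lift that acts on the weight space of $-\tilde\o+\sum n_\alpha\alpha$ by $\prod\alpha(h(t))^{n_\alpha}$. Since all $n_\alpha\ge0$, this has the required form.

In each case, $\s^j(h(t))$ is a map of the same kind for $\s^j(h)$ and $\s^j(x)$, evaluated at $t^{q^j}$. This gives the assertion for all $j$.
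\end{proof}

\subsection{Proof of Theorem~\ref{thm:HN}}\label{ss:proofHN}
The vector $\lambda=\inv(x,g\s(x))$ is the same for all elements of the coset, because $G_{x,s}$ fixes $x$. Take two elements $g'$ and $hg'$ of the coset, and join them by $g_t=h(t)g'$.

For any orbit $\CO$, form $\phi_t=\phi_{g_t}$ using fixed lifts of the $\s^j(g')$ and the lifts of Lemma~\ref{lem:line}. Then $\delta$ does not depend on $t$. Expanding the product, we write $\phi_t$ as a sum of terms indexed by $(l_0,\dots,l_{d-1})$. Such a term is $[t]^e$ times an operator, where $e=\sum l_jq^j$. By Lemma~\ref{lem:line} and the proof of Lemma~\ref{lem:norm}(2), this operator has valuation at least
\[
a+s\sum_jl_j\ \ge\ a+s\,S_q(e),\qquad\text{where }a=\delta-\<\lambda,\o_\CO\>/e_\CO .
\]

The specialization theorem and Lemma~\ref{lem:norm}(3), applied to all $\CO$, show that $\nu_{g_t}$ is the same for almost all $t$. Moreover, this value dominates both $\nu_{g'}$ and $\nu_{hg'}$. By \eqref{eq:mazur}, and since Newton points have bounded denominators, only finitely many Newton points occur in the coset. So there is a greatest one, $\nu$.

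Now let $g'$ be arbitrary, and choose $h$ with $\nu_{hg'}=\nu$. Then $\nu_{g_t}=\nu$ for almost all $t$. Let $\CO$ be as in the theorem. For almost all $t$, the smallest slope of $\phi_t$ has multiplicity one and equals $\rho=\delta-\<\nu,\o_\CO\>/e_\CO$. The hypothesis says that $\rho<a+s$. By Proposition~\ref{prop:CW}, the smallest slope of $\phi_0$ is $\rho$. This means that $\<\nu_{g'},\o_\CO\>=\<\nu,\o_\CO\>$. \qed

\section{First part of the proof: the cutoff}\label{sec:first}

From now on, $G$ is again allowed to be non-quasi-split.

\subsection{Proof of Theorem~\ref{thm:strata}(1)}
Write $G_{x,r+}=G_{x,s}$ with $s>r$. Let $g\in Z_{x,\le b}$, and let $\nu$ be the generic Newton point of $G_{x,s}\,g\subseteq Z_x$. Suppose that $\nu\not\le\nu_b$.

By \eqref{eq:breaks}, there is a break $\CO$ of $\nu$ with $c:=\<\nu,\o_\CO\>>\<\nu_b,\o_\CO\>$. By (Z2), the pair $(\CO,c)$ is a break point for $\mu$. Hence, by (Z1),
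\[
\<\inv(x,gx)-\nu,\o_\CO\>\le e_\CO\gap(\CO,c)\le e_\CO\,r(b)<e_\CO\,s .
\]
Theorem~\ref{thm:HN} gives $\<\nu_g,\o_\CO\>=c$. This contradicts $\nu_g\le\nu_b$. \qed

\subsection{Perturbation by one root subgroup}
In this subsection and the next, we assume that the relative root system of $G_{\brF}$ is reduced. For an affine root $\ell$ of $\Sigma$, let $U_\ell$ be the affine root subgroup that fixes the half-apartment $\{\ell\ge0\}$. If the gradient of $\ell$ is $W_0$-conjugate to a simple root in $\CO$, and $\ell(x)>0$, then
\begin{equation}\label{eq:depth}
U_\ell\subseteq G_{x,\,\ell(x)/e_\CO}.
\end{equation}

Elements with a Coxeter element as linear part are the test elements of \cite[\S6]{GHN}. The next lemma is in the spirit of the loop group version of Steinberg's cross-section; compare Nie \cite{Ni}.

\begin{lemma}\label{lem:rank1}
Let $w\in\tW$ be such that the linear part $u$ of $w\s$ has no non-zero fixed vector. Let $\eta\in W_0\,\o_\CO$ and $c>0$. Suppose that
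\[
\ell(y)=\<w\s(y)-y,\eta\>-c
\]
is an affine root of $\Sigma$. Then $\dot w$ is basic, and there is $h\in U_\ell$ with $\nu_{h\dot w}=\nu_{\CO,c}$.
\end{lemma}

\begin{proof}
The map $w\s$ has a fixed point, so $\dot w$ is basic.

The gradient of $\ell$ is $-\beta$, where $\beta=\eta-u^{-1}\eta$ is a root. As $\eta$ and $\eta-\beta$ have the same length, we have $\<\beta^\vee,\eta\>=1$ and $u^{-1}\eta=s_\beta\eta$.

Let $s_\ell$ be the reflection in the wall $\ell=0$, and put $\psi=w\s s_\ell$. Its linear part $us_\beta$ fixes $\eta$. The fixed space of $us_\beta$ meets $\ker\beta$ trivially, so it is the line corresponding to $\eta$ under the inner product. Therefore $\psi$ translates a line in $\CA$, parallel to this direction, by a vector $\nu$.

The function $\<\psi(y)-y,\eta\>$ is constant. Evaluating it on the wall gives $\<\nu,\eta\>=c$. Hence $\nu$ is $W_0$-conjugate to $\nu_{\CO,c}$, and $\<\nu,\beta\>>0$. In particular the translated line meets the wall in a point $y$, and $\psi(y)=y+\nu$.

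Choose $h\in U_\ell$ whose fixed set in $\CA$ is exactly $\{\ell\ge0\}$. Then $h=h_1\dot s_\ell h_2$, with $h_1,h_2\in U_{-\ell}$ and a representative $\dot s_\ell$ of $s_\ell$; see \cite[6.2]{BT1}. We compute in $G(\brF)\rtimes\<\s\>$, and put $\dot\psi=\dot w\s\dot s_\ell$. The element $h\dot w\s$ is conjugate to
\[
h_2\,\dot\psi\,h_3,\qquad\text{where }h_3=\dot s_\ell^{-1}h_1\dot s_\ell\in U_\ell\subseteq G_y .
\]
We have $\ell(\psi^{-1}y)=-\ell(\psi y)=\<\nu,\beta\>>0$. So both $\dot\psi h_3\dot\psi^{-1}$ and $\dot\psi^{-1}h_2\dot\psi$ lie in $G_{y,0+}$. Since $h_3$ normalizes $G_{y,0+}$, it follows that
\[
h_2\dot\psi h_3\in G_{y,0+}\,\dot\psi\,G_{y,0+}.
\]
Thus $h\dot w\s$ is conjugate to an element of $G_{y,0+}\,\dot\psi$.

The Newton point of $\dot\psi$ and the vector $\inv(y,\psi(y))$ both equal $\nu_{\CO,c}$. By \eqref{eq:mazur}, this is the generic Newton point of the coset. By Theorem~\ref{thm:HN}, every Newton point $\nu'$ of the coset has $\<\nu',\o_\CO\>=c$. By \eqref{eq:breaks}, $\nu'=\nu_{\CO,c}$.
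\end{proof}

\subsection{Proof of Theorem~\ref{thm:strata}(2)}
By a \emph{$\s_0$-Coxeter element} we mean a product $\gamma\in W_0$ of simple reflections, one from each $\s_0$-orbit. The map $\gamma\s_0$ has no non-zero fixed vector \cite[\S7]{Sp}.

\begin{proposition}\label{prop:sharp}
Let $(\CO,c)$ be a break point for $\mu$ with gap $s>0$. There are a $\s$-fixed point $x\in\bar\aa$, a basic $g\in Z_x$ and $h\in G_{x,s}$ with $\nu_{hg}=\nu_{\CO,c}$. If $\s(0)=0$, one can take $x=0$.
\end{proposition}

\begin{proof}
Choose a $\s_0$-Coxeter element $\gamma$ whose last factor is $s_i$ with $i\in\CO$. For $u=\gamma\s_0$ we have
\[
\o_\CO-u^{-1}\o_\CO=\s_0^{-1}\alpha_i .
\]
Choose $w_1\in W_a$ such that $w_1\s$ has linear part $u$, and let $y_0$ be the fixed point of $w_1\s$. If $\s(0)=0$, we take $w_1=\gamma$, so that $y_0=0$. Consider
\[
\ell_1(y)=\<t^\mu w_1\s(y)-y,\o_\CO\>-c .
\]
Its gradient is $-\s_0^{-1}\alpha_i$. Since $\s(0)$ is a special vertex, $w_1\s(0)-\s(0)$ lies in the coroot lattice. So $\ell_1(0)\in\BZ$, by the definition of a break point. Thus $\ell_1$ is an affine root of $\Sigma$, and $\ell_1(y_0)=e_\CO s$.

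Choose $z\in W_a$ with $x=z^{-1}y_0\in\bar\aa$. The element $w_2=z^{-1}w_1\s(z)$ of $W_a$ maps $\s(x)\in\bar\aa$ to $x$. Hence $\s(x)=x$, and $w_2$ fixes $x$. Put
\[
w=z^{-1}t^\mu w_1\s(z)=(z^{-1}t^\mu z)\,w_2 .
\]
Then $g=\dot w$ lies in $Z_x$. Apply Lemma~\ref{lem:rank1} to $w$ and the affine root $\ell=\ell_1\circ z$. By \eqref{eq:depth}, we have $U_\ell\subseteq G_{x,s}$.
\end{proof}

If $r<r(b)$, apply the proposition to a break point with $c>\<\nu_b,\o_\CO\>$ and gap $r(b)$. This proves the first assertion of Theorem~\ref{thm:strata}(2).

Suppose in addition that $r=n-1$ is an integer. Then $h\in\brK_n$, where $\brK=G_x$. By (Z3), after a $\s$-conjugation under $\brK$ we may assume that $g\in Z_\emptyset$. The element $h$ is replaced by a conjugate, which still lies in $\brK_n$. By \eqref{eq:incl}, it lies in the $n$-th filtration subgroup of the Iwahori subgroup. This proves the second assertion. \qed

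\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\CO$. As $(\CO,c)$ runs through the break points, $\<\mu,\o_\CO\>-c$ runs through
\[
\big(-\<\s(0),\o_\CO\>+\BZ\big)\cap\big[0,\<\mu,\o_\CO\>\big).
\]
The least element of $-\<\s(0),\o_\CO\>+\BZ$ greater than $(n-1)e_\CO$ is
\[
(n-1)e_\CO+1-\{\<\s(0),\o_\CO\>\}.
\]
So all gaps at $\CO$ are at most $n-1$ if and only if $\<\mu,\o_\CO\>$ does not exceed this number. Since $r(b_0)$ is the largest of all gaps, this proves (1).

We have $r(b)\le r(b_0)$ for all $[b]$. For $n=n(G,\mu)$, Theorem~\ref{thm:strata}(1) therefore shows that every closed Newton stratum is stable under $\brK_n$. This gives (2). Part (3) is Theorem~\ref{thm:strata}(2) for $b=b_0$ and $r=n-1$. \qed

\section{Second part of the proof: dependence on the parahoric}\label{sec:second}

\subsection{The general case}

\begin{theorem}\label{thm:K}
Assume that the relative root system of $G_{\brF}$ is reduced.
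\begin{enumerate}
\item For all $K$, we have $n(G,\mu)-1\le n_K\le n(G,\mu)$.
\item We have $n_K=n(G,\mu)$ in each of the following cases: $\brK$ is contained in a $\s$-stable hyperspecial subgroup; $G$ is an inner form of $PGL_h$; $G$ is unramified with simply laced Dynkin diagram.
\end{enumerate}
\end{theorem}

We need test elements that are admissible at Iwahori level. Let $G$ be unramified and $\mu\ne0$. Take a $\s$-fixed hyperspecial vertex as the origin, so that $\s=\s_0$.

Choose $i_1\in\BS_0$ with $\<\mu,\alpha_{i_1}\>>0$. There is a connected subdiagram of $\BS_0$ that contains $i_1$ and exactly one vertex of each orbit; see \cite[\S6]{GHN}. Number its vertices $i_1,\dots,i_k$ by non-decreasing distance from $i_1$, and put
\[
\gamma=s_{i_1}\cdots s_{i_k},\qquad\beta_\CO=\o_\CO-(\gamma\s_0)^{-1}\o_\CO .
\]
If $i_j\in\CO$, then
\begin{equation}\label{eq:beta}
\beta_\CO=\s_0^{-1}s_{i_k}\cdots s_{i_{j+1}}(\alpha_{i_j}).
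\end{equation}

\begin{lemma}\label{lem:cox}
In this situation, let $\brK=G_x$ with $\<x,\beta_\CO\><1$. Then $n_K\ge\lceil\<\mu,\o_\CO\>\rceil$.
\end{lemma}

\begin{proof}
Every positive root $\alpha$ with $\gamma^{-1}\alpha<0$ involves $\alpha_{i_1}$, so it satisfies $\<\mu,\alpha\>\ge1$. By the Iwahori--Matsumoto formula, the length of $t^\mu$ is the sum of the lengths of $t^\mu\gamma$ and $\gamma^{-1}$. Hence $w=t^\mu\gamma$ is admissible.

Put $n=\lceil\<\mu,\o_\CO\>\rceil-1$. We may assume that $n\ge1$. Apply Lemma~\ref{lem:rank1} with $\eta=\o_\CO$ and $c=\<\mu,\o_\CO\>-n$. The affine root is $\ell=n-\beta_\CO$. Since $\ell(x)>n-1$, we have $U_\ell\subseteq\brK_n$. So the Newton point is not constant on $\brK_n\dot w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Part (1) follows from Theorem~\ref{thm:main} and \eqref{eq:mono}. For (2), we may assume that $n(G,\mu)\ge2$ and, by \eqref{eq:mono}, that $K$ is maximal.

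For hyperspecial $\brK$, take its vertex as the origin and apply Proposition~\ref{prop:sharp} to a break point of largest gap.

For an inner form of $PGL_h$, the same proposition gives the result for one maximal $K$. Indeed, its point $x$ is the only fixed point of $w_2\s$, so $G_x$ is a maximal $\s$-stable parahoric. All maximal $K$ are conjugate under $\s$-fixed elements of length zero, and these preserve $\Adm(\{\mu\})$.

Finally, let $G$ be unramified and simply laced, and let $\brK=G_x$ be maximal but not hyperspecial. It corresponds to an orbit $\CO'\subseteq\BS_0$, and
\[
x=\frac1{fm}\sum_{i\in\CO'}\o_i^\vee .
\]
Here $f$ is the number of elements of $\CO'$ in one connected component of $\BS_0$, and $m$ is their coefficient in the highest root. We have $fm\ge2$. By \eqref{eq:beta}, each $\beta_\CO$ is a sum of distinct simple roots, at most one from each orbit. Hence $\<x,\beta_\CO\>\le\frac12$, and Lemma~\ref{lem:cox} applies to every $\CO$.
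\end{proof}

\subsection{The Siegel case}

\begin{theorem}\label{thm:siegel}
Let $G=PGSp_{2g}$ and $\mu=\o_g^\vee$. If $g\le3$, or if $\brK$ is contained in a hyperspecial subgroup, then $n_K=\lceil g/2\rceil$. Otherwise $n_K=\lfloor g/2\rfloor$.
\end{theorem}

In this subsection $g$ denotes the genus. A \emph{Dieudonn\'e lattice} is a lattice $\Lambda$ in an isocrystal $(\brF^{2g},\sF)$ that is stable under $\sF$ and $\sV=\varpi\sF^{-1}$, with $\dim\Lambda/\sV\Lambda=g$. It is \emph{supersingular} if all slopes equal $\frac12$. Its $a$-number is
\[
a(\Lambda)=\dim\Lambda/(\sF\Lambda+\sV\Lambda).
\]
Dual lattices have the same $a$-number. We write $[\Lambda:\Lambda']$ for the length of $\Lambda/\Lambda'$.

The computation in the next proof is classical; compare Li and Oort \cite{LO}.

\begin{lemma}\label{lem:a1}
Let $\Lambda'\subsetneq\Lambda$ be supersingular Dieudonn\'e lattices with $a$-number one. Then $[\Lambda:\Lambda']\ge g$.
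\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the ideal generated by $\sF$ and $\sV$, and let $y$ generate $\Lambda$ as a Dieudonn\'e module. The operator $\Phi=\sF\sV^{-1}$ has slope zero. So $\Lambda^+=\sum_{j\in\BZ}\Phi^j\Lambda$ is a Dieudonn\'e lattice with $\sF\Lambda^+=\sV\Lambda^+$. The space $\Lambda^+/\sV\Lambda^+$ is spanned by the $\Phi^jy$, so $y,\dots,\Phi^{g-1}y$ is a basis of it.

The space $\mathfrak m^l\Lambda/\mathfrak m^{l+1}\Lambda$ is spanned by the $\sV^l\Phi^jy$ with $0\le j\le l$. Their images in $\sV^l\Lambda^+/\sV^{l+1}\Lambda^+$ are independent if $l\le g-1$, and span if $l\ge g-1$. Hence $\mathfrak m^{g-1}\Lambda=\sV^{g-1}\Lambda^+$, and
\[
[\Lambda^+:\Lambda]=g(g-1)-\tfrac12g(g-1)=\tfrac12g(g-1).
\]
The same holds for $\Lambda'$. By Nakayama's lemma, $\Lambda'\subseteq\mathfrak m\Lambda\subseteq\sV\Lambda^+$. So $\Lambda'^+\subseteq\sV\Lambda^+$, and $[\Lambda:\Lambda']=[\Lambda^+:\Lambda'^+]\ge g$.
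\end{proof}

\begin{lemma}\label{lem:a2}
Let $g=2n+1$ with $n\ge1$, and let $(\Lambda,\sF)$ be supersingular with $a(\Lambda)\ge2$. For every $X\in\End(\Lambda)$, the lattice $(\Lambda,(1+\varpi^nX)\sF)$ is supersingular.
\end{lemma}

\begin{proof}
Put $\sF_t=(1+\varpi^n[t]X)\sF$. We first apply Theorem~\ref{thm:strata}(1) to $PGL_{2g}$ and $\mu=\o_g^\vee$, where $\<\mu,\o_i\>=\frac12\min(i,2g-i)$. The only break point with gap greater than $n-1$ is $(\{g\},\frac12)$. The corresponding class $[b]$ has slopes $n/g$ and $(n+1)/g$, and $r(b)\le n-1$. All break points have $c\ge\frac12$, so the only smaller class is the basic one. Therefore each $\sF_t$ is supersingular or has these two slopes.

Suppose that $\sF_1$ is not supersingular. Then, for almost all $t$, the operator $\phi_t=\bigwedge^g\sF_t$ has smallest slope $n$, with multiplicity one.

In a suitable basis of $\Lambda$, the matrix of $\sF$ is $U\operatorname{diag}(1^{(g)},\varpi^{(g)})$ with $U\in GL(\Lambda)$. The upper left $g\times g$ block of $U$ represents $\sF$ on $\Lambda/\sV\Lambda$. So it has rank at most $g-2$ modulo $\varpi$.

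For a subset $I\subseteq\{1,\dots,2g\}$ with $g$ elements, let $k(I)$ be the number of its elements greater than $g$. For two such subsets, put $\kappa=k(I)+k(J)$. Modulo $\varpi$, the submatrix $U_{J,I}$ has rank at most $g-2+\kappa$. The $(J,I)$-entry of $\phi_t$ is
\[
\varpi^{k(I)}\det\big(U+\varpi^n[t]XU\big)_{J,I}.
\]
Its coefficient of $[t]^e$ is $\varpi^{k(I)+ne}$ times an integral combination of $(g-e)$-minors of $U_{J,I}$. So it has valuation at least $k(I)+ne+\max(0,2-e-\kappa)$.

Give $\bigwedge^g\brF^{2g}$ the norm for which the basis vector of index $I$ has value $k(I)/2$. Then
\[
v(\phi^{(e)})\ge\min_\kappa\Big(\frac\kappa2+ne+\max(0,2-e-\kappa)\Big)\ge1+e\Big(n-\frac12\Big).
\]
Proposition~\ref{prop:CW} applies with $a=1$, $s=n-\frac12$ and $\rho=n$. It shows that $\phi_0$ has the slope $n$. But all slopes of $\phi_0$ equal $g/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:siegel}]
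Here $\<\mu,\o_i\>=i/2$, so $n(G,\mu)=\lceil g/2\rceil$. This settles $g\le2$. For $g=3$, the inequality $n_K\ge2$ is part of \cite[Theorem B]{GHN}. By Theorem~\ref{thm:K}(2), we may now assume that $g\ge4$ and that $\brK$ lies in no hyperspecial subgroup.

The non-special vertices of $\aa$ are $x_i=\frac12\o_i^\vee$ for $0<i<g$. For $\gamma=s_g\cdots s_1$ and $\CO=\{g-1\}$, formula \eqref{eq:beta} gives $\beta_\CO=\alpha_1+\dots+\alpha_{g-1}$. So $\<x_i,\beta_\CO\>=\frac12$. By Lemma~\ref{lem:cox} and \eqref{eq:mono}, we get $n_K\ge\lfloor g/2\rfloor$. This settles even $g$.

It remains to show that $n_K\le n$ when $g=2n+1$ and $n\ge2$. The only break point with gap greater than $n-1$ is $(\{g\},\frac12)$. As in the proof of Lemma~\ref{lem:a2}, the only non-basic Newton point $\nu$ with $\<\nu,\o_g\>\le\frac12$ is $\nu_{\{g\},1/2}$. By Theorem~\ref{thm:HN}, (Z1) and \eqref{eq:breaks}, a $\brK_n$-coset in $Z_K$ with non-constant Newton point has this generic Newton point. So it contains a basic element. It therefore suffices to show that $\brK_n$ preserves the basic locus.

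We lift to $GSp_{2g}$. The group $\brK=G_x$ corresponds to a periodic self-dual lattice chain $(\Lambda_j)$ in which no lattice is homothetic to its dual. A basic element of $Z_K$ defines an operator $\sF$ for which all $\Lambda_j$ are supersingular Dieudonn\'e lattices.

We claim that $a(\Lambda_j)\ge2$ for all $j$. Let $\Lambda=\Lambda_j$, and let $\Lambda'$ be the multiple of its dual with $\varpi\Lambda\subsetneq\Lambda'\subsetneq\Lambda$. The length $[\Lambda:\Lambda']$ is even, because the form is alternating. If $a(\Lambda)=1$, then $a(\Lambda')=1$. Lemma~\ref{lem:a1}, applied to both inclusions, gives $[\Lambda:\Lambda']=g$. This is odd, which proves the claim.

Now let $h\in\brK_n$. It lies in the Moy--Prasad subgroup $P=(GL_{2g})_{x,(n-1)+}$. This group is generated by diagonal and elementary matrices. An affine root of $GL_{2g}$ that is greater than $n-1$ at $x$ is at least $n$ at some vertex of the facet of $x$. So $h$ is a product of elements of $P$, each of which lies in $1+\varpi^n\End(\Lambda_j)$ for some $j$.

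Since $n\ge2$, the group $P$ acts trivially on every $\Lambda_j/\varpi\Lambda_j$. So multiplying $\sF$ on the left by an element of $P$ changes none of the lattices $\sF\Lambda_j$ and $\sV\Lambda_j$, and none of the $a$-numbers. Applying Lemma~\ref{lem:a2} to one factor at a time, we see that $h\sF$ is supersingular.
\end{proof}

\section{Shimura varieties}\label{sec:shimura}

\subsection{Passage to arbitrary reductive groups}
Let $G$ be any connected reductive group over $F$. Define $Z_K$, $\brK_n$ and $n_K$ as before. The group $\brK_n$ maps into its analogue for $G^{\rm ad}$, and $B(G,\{\mu\})$ is the product of the corresponding sets for the $F$-simple factors of $G^{\rm ad}$. So the upper bounds pass to $G$. The lower bounds pass to $G$ as well, since they use only elements of $\tW$ and of root subgroups. Thus the results on $n_K$ hold with $n(G,\mu)$ defined as the maximum over the simple factors.

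\subsection{The main theorem for Shimura varieties}
Let $F=\mathbb Q_p$, and let $(G,\{\mu\},\brK)$ come from a Shimura datum with parahoric level structure. Assume the axioms of \cite{HR}. They provide a special fiber $Sh_K$ and a surjection
\[
\Upsilon_K\colon Sh_K(\kk)\longrightarrow Z_K/\brK_\s ,
\]
where $\brK$ acts by $\s$-conjugation. The Newton strata are the preimages of the $\s$-conjugacy classes; see \cite[\S7.1]{GHN}. Define the strata of level $n$ in $Sh_K(\kk)$ as the preimages of those in $Z_K$. Since $\Upsilon_K$ is surjective, Theorems~\ref{thm:main} and~\ref{thm:K} give the following.

\begin{theorem}
Every stratum of level $n(G,\mu)$ in $Sh_K$ lies in a single Newton stratum. If the relative root system of $G_{\brF}$ is reduced, then $n(G,\mu)$ is the least such level at Iwahori level. The same holds at every level contained in a hyperspecial one.
\end{theorem}

For example, take a unitary group of signature $(a,b)$ with $0<a<b$, over an imaginary quadratic field. At every parahoric level, the optimal level of truncation is $\lceil ab/(a+b)\rceil$ at a split prime where the group is split. It is $a$ at an inert prime where the group is quasi-split. For Siegel modular varieties it is given by Theorem~\ref{thm:siegel}.

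\end{document}
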